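\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remas}[subsection]{Remarks}
\numberwithin{equation}{subsection}

\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mG}{{\mathbb G}}
\newcommand{\mD}{{\mathbb D}}
\newcommand{\Ql}{{\overline{\mQ}_\ell}}
\newcommand{\ok}{{\overline{k}}}
\newcommand{\oD}{{\overline{D}}}
\newcommand{\od}{{\overline{\delta}}}
\newcommand{\rW}{{\rm W}}
\newcommand{\rF}{{\rm F}}
\newcommand{\rV}{{\rm V}}
\newcommand{\rH}{{\rm H}}
\newcommand{\red}{{\rm red}}
\newcommand{\an}{{\rm an}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
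\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\He}{He}
\newcommand{\cD}{{\mathscr D}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cM}{{\mathscr M}}
\newcommand{\cN}{{\mathscr N}}
\newcommand{\co}{{\mathscr O}}
\newcommand{\cQ}{{\mathscr Q}}
\newcommand{\cU}{{\mathscr U}}
\newcommand{\cV}{{\mathscr V}}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bP}{{\bf P}}
\newcommand{\cx}{{\check{x}}}
\newcommand{\cz}{{\check{z}}}
\newcommand{\vK}{{\check{K}}}
\newcommand{\vG}{{\check{G}}}
\newcommand{\vP}{{\check{P}}}

\begin{document}

\title{Local Fourier transform and primitive representations}
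\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abbes and Saito proved that the local Fourier transform of a monomial $\ell$-adic representation
is monomial, and given by a Legendre transformation, when $p>2$ and a ramification inequality holds.
For every $p$, we determine exactly which geometrically irreducible monomial representations have a monomial
transform, and we give the inducing character in all these cases. We also replace the inequality by a weaker one,
with an optimal constant. Finally, for any geometrically irreducible representation, we compute the effect of the
transform on the symplectic module of a primitive inducing representation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Laumon's local Fourier transform $\fF$ \cite{laumon} operates on the $\ell$-adic representations of local
fields of characteristic $p$. It preserves irreducibility, but not the property of being monomial,
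that is, induced from a character. The formulas of Fu \cite{fu}, Rojas-Le\'on \cite{rojas}
and Abbes and Saito \cite{as} express the transform of a monomial representation as a monomial one,
so they need a restriction on the ramification. In this article, we find the exact range in which
such a formula exists for a geometrically irreducible representation, and prove one throughout this range.
Outside it, we describe the primitive representation that takes the place of the character.

\subsection{}\label{intro2}
Let $k$ be a perfect field of characteristic $p$, $K_0$ be $k((x))$ or $k((x^{-1}))$,
$K=k((t))$ be a finite separable extension of $K_0$, and $b\in K$ be the image of $x$.
Let $\cG$ be a character of the Galois group of $K$, of Swan conductor $n\geq 1$, whose wild part is
given by a Witt vector $a$ of level $n$, and let $f_*\cG$ be the induced representation over $K_0$.
Put $\nu(g)=\ord(tg'/g)$ for $g\in K^\times$, and define $c$ by the Legendre equation $\rF^mda+c\,db=0$.
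The theorem of Abbes and Saito (\cite{as} 3.7 and 3.9), the most general of the results just quoted, assumes that $p>2$ and
\begin{equation}\label{ASineq}
2\nu(b)+p\,\nu(c)<(p-2)n.
\end{equation}
It identifies $\fF(f_*\cG)$ with the representation induced, along $c$, from the character
\begin{equation}\label{ASform}
\cG\otimes\cL_{\psi_0}(bc)\otimes\cK\Big(-\frac12\frac{dc}{db}\Big)\otimes\cQ.
\end{equation}
Here $\cL_{\psi_0}$ is the Artin-Schreier character, $\cK$ the quadratic Kummer character,
and $\cQ$ the unramified character attached to the quadratic Gauss sum.

\subsection{}\label{intro3}
We take the Taylor coefficients of the phase $a+\rV^m(cb)$ modulo Artin-Schreier-Witt equivalence.
This gives a corrected Legendre equation, which is explicit and is affine in the $p$-power roots of $c$ \eqref{lambda}.
At a solution, the remaining coefficients determine a rational number $r>0$, the {\em radius},
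and an additive polynomial, the {\em Hessian}. The roots of the Hessian form a finite symplectic
$\mF_p$-vector space $N$, which is zero under \eqref{ASineq}.

Assume that $f_*\cG$ is geometrically irreducible, with non-zero transform. Then the tame Galois group of $K$ acts on $N$,
and our main theorem (\ref{main}) states, for every $p$, that
\begin{equation}
\fF(f_*\cG)\ \text{is monomial}\iff N\ \text{has a Galois stable Lagrangian}.
\end{equation}
Each such Lagrangian yields an inducing character, which has the shape \eqref{ASform} up to one explicit
correction term. For $k$ algebraically closed, the criterion becomes
\begin{equation}
\fF(f_*\cG)\ \text{is monomial}\iff 2r\in\mZ[1/p].
\end{equation}
More precisely, every primitive representation inducing $\fF(f_*\cG)$ then has rank $q$,
the least power of $p$ such that $(q+1)r\in \mZ[1/p]$.

\subsection{}
We also improve \eqref{ASineq}. Without assuming irreducibility or $p>2$, we prove in \ref{range} that $N=0$, and that
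\eqref{ASform} computes the transform along the corrected Legendre equation, as soon as
\begin{equation}\label{newineq}
\max(\nu(b),\nu(c))+p\,\nu(c)<(p-1)n.
\end{equation}
The constant $p-1$ cannot be increased. Indeed, for a large class of representations,
\eqref{newineq} is necessary and sufficient for the transform to be monomial (\ref{sharp}).
We do not claim that it is necessary outside this class.

\subsection{}
The criterion of \ref{intro3} is the rank one case of a law valid for every wildly ramified, geometrically irreducible
representation $\cV$ with $\fF(\cV)\neq0$. Such a $\cV$ is induced from a primitive representation $\cU$,
and the projective image of wild inertia in $\cU$ is an anisotropic symplectic module $N(\cU)$ of order $(\rk\cU)^2$.
If $\check\cU$ is a primitive representation inducing $\fF(\cV)$, we prove in \ref{law} that
\begin{equation}
N(\check\cU)\simeq(N(\cU)\perp N)^{\an},
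\end{equation}
where $N$ is again the kernel of an explicit Hessian and $\an$ denotes the anisotropic kernel.
Over an algebraically closed field, the transform therefore creates or removes at most one simple summand of $N(\cU)$ (\ref{lawbar}).

\subsection{}
Several ideas used below are borrowed. Finding direct factors of the nearby cycles on affine lines in a blow-up,
and concluding by a count of dimensions, is the method of (\cite{as} \S4). Locating such lines by the zeros of a
Taylor coefficient taken modulo $p$-th powers goes back to the monodromy polynomial of Lehr and Matignon \cite{lm},
in mixed characteristic. The sheaves that we find on these lines come from the curves of van der Geer and van der Vlugt \cite{gv}.
They are quadratic sheaves in the sense of Takeuchi \cite{takeuchi}, who also treats $p=2$ and their descent
to non-degenerate ones. The structure of primitive Galois representations is due to Koch \cite{koch},
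and the uniqueness of their symplectic module is a variant of a theorem of Dade and Loukaki (\cite{dl} theorem~A).

Among related explicit results, representations of Swan conductor one are described in \cite{bh,it}.
For $p=3$, Ueda (\cite{ueda} \S12) studies certain local Fourier transforms of rank three and small conductor
through a quartic component. In mixed characteristic, he detects primitivity in rank three
by a quartic over the residue field ({\em loc. cit.} 1.3).

\subsection{}
The first part of the article is geometric. After preliminaries on Witt vectors in \S\ref{calculus},
we state the results on monomial representations in \S\ref{results}. The nearby cycles are decomposed in \S\ref{nbc},
and the formulas are deduced in \S\ref{proofs}. The second part is group theoretic.
We review primitive representations in \S\ref{prim}, and prove the general law and the main theorem in \S\ref{sympl}.

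\section*{Notation and conventions}

\subsection{}\label{not1}
Throughout, $k$ is a perfect field of characteristic $p>0$, possibly $2$, and $\ell\neq p$ is a prime.
We write $\rW$ for the Witt vectors of length $m+1$, where $m\geq1$ is large enough, and $[\ ]$ for the Teichm\"uller lift.
We fix a faithful character $\psi_m\colon\mZ/p^{m+1}\mZ\to\Ql^\times$ and put $\psi_0(u)=\psi_m(p^mu)$.
For a Witt vector $\phi$ on a scheme, $\cL(\phi)$ is the sheaf obtained by pushing out the torsor $\rF w-w=\phi$ by $\psi_m^{-1}$.
Thus $\cL(\rV^mg)=\cL_{\psi_0}(g)$.

Representations are continuous and finite dimensional over $\Ql$. For a field $E$, we denote by $G_E$ the group of
$E$-automorphisms of an algebraic closure and, if $E$ is local, by $I_E\supset P_E$ the inertia and wild inertia groups.
An irreducible representation is {\em primitive} if it is not induced from a proper open subgroup.
A representation of $G_E$ is {\em geometrically irreducible} if it is irreducible under $I_E$.
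Since $I_E/P_E$ is procyclic of order prime to $p$, Clifford theory shows that its restriction to $P_E$ is then multiplicity free,
and that the length of this restriction is the prime to $p$ part of the rank.

\subsection{}\label{not2}
Let $(z,\cz)$ be $(0,\infty)$, $(\infty,\infty)$ or $(\infty,0)$. The other local transforms reduce to these
by extension of $k$ and translation. Let $K_0$ and $\vK$ be the completions of $k(x)$ at $z$ and of $k(\cx)$ at $\cz$,
and $\fF=\fF^{(z,\cz)}$ be the local Fourier transform (\cite{as} 3.4).
We use the following facts (\cite{laumon} 2.4.3). The functor $\fF$ is exact, and takes a geometrically irreducible
representation to a geometrically irreducible one or to $0$. If $\cV$ has a single slope, the vanishing of $\fF(\cV)$ depends
only on this slope. If moreover $\fF(\cV)\neq0$, its rank is $\sw\cV+\rk\cV$ for $z=0$ and $|\sw\cV-\rk\cV|$ for $z=\infty$.

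We fix an algebraic closure $C$ of $\vK$, with valuation $v$ normalized by $v(\vK^\times)=\mZ$,
valuation ring $\co$ and maximal ideal $\fm$. The algebraic closure $\ok$ of $k$ in $C$ is identified with $\co/\fm$.
We put $\vG=G_{\vK}$, $\vP=P_{\vK}$, $\fm^\rho=\{v\geq\rho\}$ and $\fm^{\rho+}=\{v>\rho\}$.

\section{Calculus on reduced Witt vectors}\label{calculus}

\subsection{}
Let $R$ be a perfect domain of characteristic $p$. For $\phi=(\phi_0,\dots,\phi_m)\in\rW(R[h])$, we put
\[
\partial\phi=\frac{\rF^md\phi}{dh}=\sum_l\phi_l^{p^{m-l}-1}\frac{d\phi_l}{dh}.
\]
The map $\partial$ is additive and vanishes on $\rW(R)$ and on the image of $\rF$.
We write $\phi\sim\phi'$ if $\phi-\phi'\in\rW(R)+(\rF-1)\rW(R[h])$.
We call $\phi$ {\em reduced} if its components involve only monomials $h^i$ with $p\nmid i$. For $\phi\neq0$ reduced,
we put $\sw(\phi)=\max_l p^{m-l}\deg\phi_l$.

A valuation $v$ of $R$ extends to $R[h]$ with $v(h)=0$, as the minimum over the coefficients.
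We put $v(\phi)=\min_lp^{m-l}v(\phi_l)$.
The vectors with $v(\phi)\geq -s$ form a subgroup, and $v(\partial\phi)\geq v(\phi)$.

\begin{lem}\label{red}
{\rm (i)} Every $\phi$ is equivalent to a unique reduced vector $\phi^\red$, and
$\phi-\phi(0)-\phi^\red\in(\rF-1)\rW(hR[h])$. The formation of $\phi^\red$ commutes with change of $R$
and with the substitutions $h\mapsto uh$.

{\rm (ii)} If $s\geq0$ and $v(\phi)\geq-s$, then $v(\partial\phi^\red-\partial\phi)\geq-s/p$.

{\rm (iii)} If $\phi\neq0$ is reduced, then $\deg\partial\phi=\sw(\phi)-1$ and $v(\partial\phi)=v(\phi)$.
\end{lem}

Subtract $\phi(0)$, and treat the components in increasing order. Subtracting
$(\rF-1)\rV^l[u^{1/p}h^i]$ replaces a monomial $uh^{pi}$ of the $l$-th component by $u^{1/p}h^i$,
and does not affect the preceding components. Finitely many such steps give a reduced vector.
Under the assumption of (ii), all the vectors $\rV^l[u^{1/p}h^i]$ used have valuation $\geq-s/p$, which proves (ii).
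Suppose that $\phi\sim\phi'$ are reduced. Then $\phi-\phi'=(\rF-1)w$ with $w(0)=0$. If $w_l$ were the first non-zero
component of $w$, the polynomial $\phi_l-\phi'_l=w_l^p-w_l$ would have degree divisible by $p$. This proves uniqueness, and (i) follows.

The integers $p^{m-l}\deg\phi_l$ have distinct $p$-adic valuations, which gives the first equality of (iii).
For the second, multiply $\phi$ by a Teichm\"uller lift from the fraction field so that $v(\phi)=0$,
and apply the first over the residue field.

\subsection{}\label{line}
Over an algebraically closed field, the sheaves $\cL(\phi)$ and $\cL(\phi')$ on $\mA^1$ are isomorphic if and only if $\phi\sim\phi'$.
If $\phi\neq0$ is reduced, the Swan conductor of $\cL(\phi)$ at infinity, which we call its {\em conductor}, is $\sw(\phi)$ \cite{bry}.
In this case, $\rH^1_c(\mA^1,\cL(\phi))$ has dimension $\sw(\phi)-1$ by the Grothendieck-Ogg-Shafarevich formula,
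and maps isomorphically to $\rH^1(\mA^1,\cL(\phi))$.

\subsection{}\label{quad}
For $\delta=(\delta_0,\dots,\delta_e)\in R^{e+1}$ with $\delta_e\neq0$, we define a reduced vector by
\[
Q_\delta(h)=\rV^m\Big(\sum_{j\geq1}\delta_jh^{p^j+1}\Big)+
\begin{cases}\rV^m(\delta_0h^2/2)&\text{if }p>2,\\ \rV^{m-1}[\delta_0^{1/2}h]&\text{if }p=2.\end{cases}
\]
We have $\partial Q_\delta=\sum_j\delta_jh^{p^j}$ and
\begin{equation}\label{hess}
Q_\delta(h+u)\sim Q_\delta(h)+\rV^m(\He_\delta(u)h),\qquad
\He_\delta(u)=\delta_0u+\sum_{j\geq1}\big(\delta_ju^{p^j}+(\delta_ju)^{1/p^j}\big).
\end{equation}
For $p=2$, this uses $[u+u']=[u]+[u']+\rV[uu']$ in length two. We call $\He_\delta$ the {\em Hessian}.

Over an algebraically closed field, its kernel $N_\delta$ has order $p^{2e}$. It is the group of translations that preserve
the isomorphism class of $\cL(Q_\delta+\rV^m(\lambda h))$. The liftings of these translations to the sheaf form a central
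extension of $N_\delta$ by $\Ql^\times$. Its commutator is an alternating form on $N_\delta$, which does not depend on $\lambda$
because $\cL_{\psi_0}(\lambda h)$ is multiplicative. If the $\delta_j$ lie in $\co$ and $\delta_e$ is a unit,
these translations and liftings are defined over $\co$. Reduction modulo $\fm$ then identifies
$N_\delta$ with $N_{\od}$, compatibly with the forms.

For a non-zero element $\delta$ of a perfect extension $E$ of $k$ (the case $e=0$), let $\cQ(\delta)$ be the character
$\rH^1_c(\mA^1_{\overline E},\cL(Q_\delta))$ of $G_E$. It depends only on $\delta$ modulo squares.
For $p>2$, it is $\cK(\delta/2)\otimes\cQ$ (\cite{as} 3.3). For $p=2$, it is the character $\cQ(1)$ of $G_k$.

\begin{lem}\label{char}
Let $\phi\in\rW(\ok[h])$ be reduced, with $\sw(\phi)\geq2$. Assume that, for infinitely many $u\in\ok$,
the vector $\phi(h+u)-\phi(h)$ is equivalent to one of the form $\rV^m(\lambda_uh)$.
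Then $\phi=Q_\delta+\rV^m(\lambda h)$ for some $\delta$ and $\lambda$.
\end{lem}

Put $s=\sw(\phi)$. If $s=2$, then $\phi$ has the stated form by definition. In general, regard $u$ as a variable and take
$R=\ok[u^{1/p^\infty}]$. An element of $R$ with infinitely many zeros vanishes, so
$\phi(h+u)^\red=\phi(h)+\rV^m(\lambda(u)h)$ with $\lambda(u)\in R$.
Replace $h$ by $uh$ and apply \ref{red}(ii) with $v=-\deg_u$. We get
\[
u\,(\partial\phi)(u+uh)\equiv u\,(\partial\phi)(uh)+u\lambda(u)
\]
modulo terms of degree $\leq s/p$ in $u$. The coefficient of $u^s$ shows that $(1+h)^{s-1}-h^{s-1}$ is constant.
Hence $s=p^j+1$. If $j\geq1$, subtracting a suitable $\rV^m(\delta_jh^{p^j+1})$ lowers $\sw(\phi)$ and preserves the
assumption on translates. We conclude by induction.

\subsection{}
For an additive polynomial $A(h)=\sum A_jh^{p^j}$, we put $A^*(\mu)=\sum(A_j\mu)^{1/p^j}$,
so that $\rV^m(\mu A(h))\sim\rV^m(A^*(\mu)h)$. The next lemma is a Galois equivariant form of the descent in \cite{takeuchi}.

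\begin{lem}\label{lagr}
Let $E$ be a perfect extension of $k$, $\delta\in E^{e+1}$ with $\delta_e\neq0$, and $\lambda\in E$.
Let $L\subset N_\delta$ be a $G_E$-stable isotropic subgroup of order $p^e$, and $A(h)=\prod_{u\in L}(h-u)$.
There are unique $\delta'\in E^\times$ and $\lambda'\in E$ such that
\begin{equation}\label{lagra}
Q_\delta(h)+\rV^m(\lambda h)\sim Q_{\delta'}(A(h))+\rV^m(\lambda'h).
\end{equation}
If $\mu$ runs over the solutions of $A^*(\mu)=\lambda'$ modulo $G_E$, we have
\[
\rH^1_c\big(\mA^1_{\overline E},\cL(Q_\delta+\rV^m(\lambda h))\big)\simeq
\bigoplus_\mu\Ind_{G_{E(\mu)}}^{G_E}\big(\cL(-Q_{\delta'}(\mu/\delta'))\otimes\cQ(\delta')\big).
\]
\end{lem}

The central extension of \ref{quad} is commutative over $L$, hence splits there. So, over $\overline E$, the sheaf
is the pull-back of a rank one sheaf $\cN$ by the covering $w=A(h)$. Its direct image by $A$ is the sum of the $p^e$ sheaves
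$\cN\otimes\cL_{\psi_0}(\mu w)$ with $A^*(\mu)=0$. As its $\rH^1_c$ has dimension $p^e$, the conductor of $\cN$ is $2$.
This gives \eqref{lagra} over $\overline E$. By \eqref{hess}, it implies $\He_\delta(u)=A^*(\delta'A(u))$,
which determines $\delta'$, and then $\lambda'$. Hence both lie in $E$.

The two sides of \eqref{lagra} vanish at $h=0$, so they define isomorphic sheaves over $E$ by \ref{red}(i).
For the same reason, the pull-back of $\cL_{\psi_0}(\mu w)$ by $A$ is $\cL_{\psi_0}(\lambda'h)$ over $E(\mu)$ when $A^*(\mu)=\lambda'$.
By adjunction, $A_*\cL_{\psi_0}(\lambda'h)$ is the sum of the direct images of the $\cL_{\psi_0}(\mu w)$ from the lines $\mA^1_{E(\mu)}$.
The lemma follows from the projection formula and the identity
$Q_{\delta'}(w)+\rV^m(\mu w)=Q_{\delta'}(w+\mu/\delta')-Q_{\delta'}(\mu/\delta')$.

\section{Local Fourier transform and the Legendre equation}\label{results}

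\subsection{}\label{setup}
Let $K$ be a finite separable totally ramified extension of $K_0$, $\ord$ be its normalized valuation,
$b\in K$ be the image of $x$, and $f_*$ be induction from $K$ to $K_0$.
Let $\cG$ be a character of $G_K$ of Swan conductor $n\geq1$, and $d$ be the rank of $\fF(f_*\cG)$.

We choose a uniformizer $t$ such that $b$ is a Laurent polynomial in $y=t^{-1}$. Since $db\neq0$, such a $t$ is provided by
Hensel's lemma, applied to a long truncation of the expansion of $b$ in any uniformizer.
By Artin-Schreier-Witt theory, $\cG=\cG_{\rm t}\otimes\cL(a)$, where $a\in\rW(k[y])$ is reduced with $\sw(a)=n$,
and $\cG_{\rm t}$ is tame. We extend $\cG_{\rm t}$ to a tame sheaf on $\mG_{m,k}=\Spec(k[y^{\pm1}])$ (cf. \cite{as} 5.3).

For $g\in K$, we define $g_i\in K$ by $g(y+yh)=\sum_ig_ih^i$, and for $g\neq0$ we put $\nu(g)=\ord(g_1/g)\in[0,\infty]$.
Lucas' congruence for binomial coefficients gives
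\begin{equation}\label{lucas}
\ord(g_i)\geq\ord(g_{p^j})\geq\ord(g)\quad\text{if the digit of $p^j$ in $i$ is not zero}.
\end{equation}
We put $c=-\rF^mda/db\in K$, so that $\ord(cb_1)=-n$.

\subsection{}\label{taylor}
Fix an integer $M\geq p(d+2)[K:K_0]$. Over the perfection of $k[y^{\pm1},\cx]$, we put
\[
\gamma_y(h)=\Big(a(y+yh)+\rV^m\big(\cx\sum_{1\leq i\leq M}b_ih^i\big)\Big)^\red,\qquad
\partial\gamma_y=\sum_{i\geq0}\lambda_i(y)h^i.
\]
Explicitly, if $\partial(a(y+yh)^\red)=\sum_i\alpha_ih^i$ with $\alpha_i\in k[y^{1/p^\infty}]$, then
\begin{equation}\label{lambda}
\lambda_{i-1}=\alpha_{i-1}+i\sum_{j\geq0,\ ip^j\leq M}(\cx\,b_{ip^j})^{1/p^j}.
\end{equation}
By \ref{red}(ii), modulo coefficients of order $\geq-n/p$, we have
\begin{equation}\label{alpha}
\sum_i\alpha_ih^i\equiv y\,(\partial a)(y+yh)=-c(y+yh)\,\frac{d}{dh}b(y+yh).
\end{equation}
In particular, $\ord(\alpha_i)\geq\ord(\alpha_0)=-n$. We call $\lambda_0=0$ the {\em corrected Legendre equation}.
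If one neglects the error in \eqref{alpha} and the terms with $j\geq1$ in \eqref{lambda}, it becomes $\cx=c$.

\subsection{}\label{crit}
By a {\em point} we mean an element $y_0\in C$ with $v(y_0)<0$. It defines a continuous $k$-embedding $K\to C$, $y\mapsto y_0$,
which makes $C$ an algebraic closure of $K$. For $\rho\in\mQ_{>0}$, the {\em disc} $D(y_0,\rho)$ is the set $y_0(1+\fm^\rho)$. We put
\begin{equation}\label{radius}
\rho(y_0)=\max_{i\geq0}\frac{-v(\lambda_i(y_0))}{i+1},\qquad r(y_0)=\frac{\rho(y_0)}{-v(y_0)}.
\end{equation}
These numbers are positive (\ref{bound}), and $r(y_0)$ is $\rho(y_0)$ measured with the valuation of $K$.
A point is {\em critical} if $\lambda_0(y_0)=0$. Let $\cD$ be the set of discs $D(y_0,\rho(y_0))$ with $y_0$ critical.
For $D\in\cD$, let $G_D\subset\vG$ be its stabilizer and $E_D=C^{G_D}$, which is a perfect field.
A point $y_D\in E_D$ defines a character of $G_D$,
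\[
\cM(y_D)=y_D^*\cG\otimes\cL_{\psi_0}(b(y_D)\cx).
\]

\begin{teo}\label{formula}
{\rm (i)} The discs of $\cD$ are disjoint. At a critical point of $D\in\cD$, the maximum in \eqref{radius} is attained
exactly on a set of powers $\{p^j;\ j\in J_D\}$ that depends only on $D$. If $e_D=\max J_D$, then $d=\sum_Dp^{e_D}$.

{\rm (ii)} For $D=D(y_0,\rho)\in\cD$ and $0<\rho'<\rho$, there exists a point $y_D\in E_D\cap D(y_0,\rho')$.
Put $\delta_j=\lambda_{p^j}(y_D)$ for $j\in J_D$, and $\delta_j=0$ otherwise. If the $\rho'$ are close enough to the $\rho$, then
\begin{equation}\label{formulaa}
\fF(f_*\cG)\simeq\bigoplus_{D\in\vG\backslash\cD}\Ind_{G_D}^{\vG}
\Big(\cM(y_D)\otimes\rH^1_c\big(\mA^1_C,\cL(Q_\delta+\rV^m(\lambda_0(y_D)h))\big)\Big).
\end{equation}
\end{teo}

\begin{teo}\label{range}
Assume that $\max(\nu(b),\nu(c))+p\,\nu(c)<(p-1)n$. Then every critical point has radius $r=(n-\nu(c))/2$,
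and $J_D=\{0\}$ for all $D\in\cD$. If $y_0\in D$ is critical, there exists $y_D\in E_D$ with $v(y_D/y_0-1)>\rho(y_0)$.
For any such choice, we have
\begin{equation}\label{rangea}
\fF(f_*\cG)\simeq\bigoplus_{D\in\vG\backslash\cD}\Ind_{G_D}^{\vG}
\Big(\cM(y_D)\otimes\cQ\Big(-\frac{dc}{db}(y_D)\Big)\Big).
\end{equation}
\end{teo}

Both theorems are proved in \S\ref{proofs}.

\subsection{}\label{ND}
Let $y_0$ be a critical point and $D=D(y_0,\rho)$ be its disc. Choose $\varpi\in C$ with $v(\varpi)=\rho$, and
let $\od_j\in\ok$ be the residue of $\varpi^{p^j+1}\lambda_{p^j}(y_0)$. We put
\[
N_D=\varpi N_{\od}\subset\fm^\rho/\fm^{\rho+},
\]
with the alternating form of \ref{quad}. It has order $p^{2e_D}$. Through the embedding defined by $y_0$,
the tame Galois group $G_K/P_K$ acts on $\fm^\rho/\fm^{\rho+}$.

\begin{teo}\label{main}
Assume that $f_*\cG$ is geometrically irreducible and that $d\neq0$. Let $y_0$ be a critical point, $D$ its disc and $r=r(y_0)$.

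{\rm (i)} The form on $N_D$ is non-degenerate, and $G_K/P_K$ preserves $N_D$ and the form.
The representation $\fF(f_*\cG)$ is monomial if and only if $N_D$ has a Lagrangian stable under $G_K/P_K$.

{\rm (ii)} With the notation of {\rm \ref{formula}(ii)}, such a Lagrangian lifts to a $G_D$-stable Lagrangian $L$ of $N_\delta$.
Let $A$, $\delta'$ and $\lambda'$ be attached by {\rm \ref{lagr}} to $(\delta,\lambda_0(y_D),L)$, and let $\mu$ be a solution of $A^*(\mu)=\lambda'$. Then
\begin{equation}\label{maina}
\fF(f_*\cG)\simeq\Ind_{G_{E_D(\mu)}}^{\vG}\big(\cM(y_D)\otimes\cQ(\delta')\otimes\cL(-Q_{\delta'}(\mu/\delta'))\big).
\end{equation}

{\rm (iii)} Assume $k$ algebraically closed. There is a least power $q\geq1$ of $p$ such that $(q+1)r\in\mZ[1/p]$,
and every primitive representation inducing $\fF(f_*\cG)$ has rank $q$.
In particular, $\fF(f_*\cG)$ is monomial if and only if $2r\in\mZ[1/p]$.
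\end{teo}

\begin{cor}\label{sharp}
Assume that $f_*\cG$ is geometrically irreducible, that $p$ divides $d$ exactly once, that $(p+1)\nu(b)<(p-1)n$,
and that $p+1$ does not divide $2n$. Then $\fF(f_*\cG)$ is monomial if and only if \eqref{newineq} holds.
\end{cor}

Theorem \ref{main} and its corollary are proved in \S\ref{sympl}.

\begin{remas}
(i) Condition \eqref{ASineq} implies $\nu(c)<n$, and hence \eqref{newineq}. Under \eqref{ASineq},
it follows from (\cite{as} 4.11) that the $d$ solutions of $c(y)=\cx$ lie in distinct discs of $\cD$ and can be taken as the points $y_D$.
Then \eqref{rangea} is the formula of Abbes and Saito.

(ii) Take $K=K_0$, $z=\cz=\infty$, and integers $1<n_1<n$ such that $p$ divides $n-1$ exactly once and $p+1\nmid2n$.
For $p>2$, assume $p\nmid n_1(n_1-1)$ and let $\cG=\cL_{\psi_0}(x^n+x^{n_1})$.
For $p=2$, assume $n_1\equiv2\bmod4$ and let $\cG=\cL(\rV^m(x^n)+\rV^{m-1}[x^{n_1/2}])$.
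Then $d=n-1$, $\nu(b)=0$ and $\nu(c)=n-n_1$. Condition \eqref{ASineq} reads $n_1>2n/p$, whereas by \ref{sharp} the transform
is monomial exactly when $n_1>2n/(p+1)$. The ratios $n_1/n$ are dense in $[0,1]$.
So, for every $p$, no constant larger than $p-1$ is admissible in \eqref{newineq}.
\end{remas}

\section{Nearby cycles and stationary discs}\label{nbc}

\subsection{}\label{discs}
We keep the notation of \ref{setup}--\ref{crit}, and consider the sheaf
\[
\cM=\cG_{\rm t}\otimes\cL(a+\rV^m(\cx b))
\]
on $\mG_{m,\vK}$, extended by zero to $\mP^1_{\vK}$. Let $s$ be the point $t=0$ of the special fiber of $\mP^1_\co$.
By (\cite{as} 5.4 and B.6.2), $\fF(f_*\cG)$ is the stalk $\Psi^1(\cM)_s$ of the nearby cycles.
Nearby cycles commute with change of traits (\cite{sga} [Th. finitude] 3.7), and the models over $\co$ used below
descend to finite extensions of $\vK$.

For a disc $D=D(y_0,\rho)$, choose $\varpi$ with $v(\varpi)=\rho$ and put $\theta=(y/y_0-1)/\varpi$.
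Let $\mD$ be the henselization of $\Spec(\co[\theta])$ along $\oD=\Spec(\ok[\theta])$. It depends only on $D$, and
$\oD(\ok)$ is a torsor under $\fm^\rho/\fm^{\rho+}$. The sheaf $\cG_{\rm t}$ is trivial on $\mD_C$.
We say that $\cM$ has {\em good reduction} on $D$ if it extends from $\mD_C$ to a smooth sheaf on $\mD$.
The extension is unique, and we denote by $\cM_D$ its restriction to $\oD$.
We use the same terms for other sheaves. If $\cM_D$ is trivial, so is the extension, because the pair $(\mD,\oD)$ is henselian.
In particular, a Witt vector on $\mD$ that vanishes on $\oD$ defines the trivial sheaf. We call such a vector {\em small} on $D$.

If $\cM$ has good reduction on $D$, it has trivial reduction on every smaller disc $D'$, since $\oD{}'\to\oD$ is constant.
So {\em the discs on which a sheaf has good, non-trivial reduction are pairwise disjoint}.

We call $D$ {\em stationary} if $\cM$ has good reduction on $D$ and $\cM_D$ has conductor $\geq2$.
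We then put $\cV_D=\rH^1(\oD,\cM_D)\neq0$. The morphism $\mD\to\mP^1_\co$ sends $\oD$ to $s$, so it factors through
the henselization at $s$. By the local acyclicity of smooth morphisms, pull-back gives a canonical map
$\fF(f_*\cG)\to\cV_D$. These maps are permuted by $\vG$.

\begin{prop}\label{surj}
There are finitely many stationary discs, and the map $\fF(f_*\cG)\to\bigoplus_D\cV_D$ is surjective.
\end{prop}

It is enough to prove surjectivity for any finite set of stationary discs. Each coordinate $\theta_D$ defines a smooth model
$\mP_D$ of $\mP^1_C$. Let $\fX$ be the closure of $\mP^1_C$ in $\mP^1_\co\times\prod_D\mP_D$, and $Z$ be its fiber over $s$.
For $D'\neq D$, we have $\theta_{D'}=\alpha+\beta\theta_D$ with $v(\alpha)<\min(0,v(\beta))$, because the discs are disjoint.
So $1/\theta_{D'}$, like $t$, is regular near $\oD$ in $\mP_D$ and vanishes on $\oD$.
Hence $\fX\to\mP_D$ is an isomorphism near $\oD$, and the lines $\oD$ are disjoint open subschemes of $Z$.
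By proper base change, $\fF(f_*\cG)=\rH^1(Z,\Psi\cM)$. The composition
\[
\bigoplus_D\rH^1_c(\oD,\cM_D)\to\rH^1(Z,\Psi\cM)\to\bigoplus_D\rH^1(\oD,\cM_D)
\]
is the canonical map, which is bijective by \ref{line}.

\begin{prop}\label{morse}
If $D$ is stationary, then $\cM_D\simeq\cL(Q_\od(\theta)+\rV^m(\lambda\theta))$ for some $\od$ and $\lambda$ over $\ok$.
\end{prop}

Write $D=D(y_0,\rho)$. Choose $\kappa\in C$ such that $\kappa(b(y)-b(y_0))=\sum_{i\geq1}\kappa b_i(y_0)\varpi^i\theta^i$ is integral
with non-zero reduction $B(\theta)$. Since $\rho>0$, the polynomial $B$ is additive by \eqref{lucas}.

We claim that $v(\kappa)>v(\cx)$. Otherwise $\cL_{\psi_0}(\cx b)$ would have good reduction on $D$, of conductor $\leq1$.
Then $\cL(a)$ would have good reduction on $D$, of conductor $\geq2$. But $v(\alpha_i(y_0))\geq v(\alpha_0(y_0))=nv(y_0)$.
So by \ref{red}(iii), $\cL(a)$ has good reduction of conductor $1$ on $D(y_0,-nv(y_0))$. This contradicts the disjointness in \ref{discs}.

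Let $u\in\ok$. By the claim, $\cx+u\kappa\in\cx(1+\fm)$. The continuous $k$-embedding $\vK\to C$ sending $\cx$ to $\cx+u\kappa$ extends to an
automorphism $\sigma_u$ of the valued field $C$, because $C$ is algebraic over its image.
After composing with an element of $\vG$, we may assume that $\sigma_u$ fixes $\ok$ and the classes in $C^\times/(1+\fm)$
of the roots of $\cx$. It then acts trivially on $C^\times/(1+\fm)$.

The automorphism $\sigma_u$ transforms $\cM$ into $\cM\otimes\cL_{\psi_0}(u\kappa b)$, whose reduction on $D$ is
$\cN_u=\cM_D\otimes\cL_{\psi_0}(B^*(u)\theta)$. Hence $D_u=\sigma_u^{-1}(D)$ is stationary.
In coordinates formed with the same $\varpi$, the sheaf $\cN_u$ is a translate of $\cM_{D_u}$.
There are finitely many possibilities for $D_u$ by \ref{surj}, and $B^*$ has finite fibers.
So infinitely many pairwise non-isomorphic $\cN_u$ are translates of one of them. Lemma \ref{char} applies to the latter, and the proposition follows.

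\subsection{}
Let $\fq$ be a power of $p$ such that $\Lambda=\lambda_0^\fq$ belongs to $C[y^{\pm1}]$.
For $\xi>0$, let $-\fq S(\xi)$ be the Gauss valuation of $\Lambda$ on the circle $v(y)=-\xi$.

\begin{lem}\label{count}
We have $S(\xi)>0$, and $v(\cx b(y_0))\geq-[K:K_0]S(\xi)$ if $v(y_0)=-\xi$.
The function $\Lambda$ has exactly $\fq d$ zeros of negative valuation, counted with multiplicity.
\end{lem}

Put $\epsilon=-v(\cx)=\pm1$ and $d_j=-\ord(b_{p^j})$. The elements $1$ and $\cx^{1/p^j}$ have distinct valuations.
So there is no cancellation in \eqref{lambda}, and
\[
S(\xi)=\max\Big(n\xi,\ \max_{p^j\leq M}\frac{\epsilon+d_j\xi}{p^j}\Big).
\]
If $p^j$ is the largest power of $p$ dividing $[K:K_0]=|\ord b|$, then $d_j=-\ord b$. This gives the two inequalities.

The number of zeros is $\fq$ times the difference between the slopes of $S$ at $\infty$ and at $0$.
The slope at $0$ is $d_0=-1-\ord(db)$ if $\cz=\infty$, and $n$ if $\cz=0$. The slope at $\infty$ is $n_\infty=\max(n,d_j/p^j)$.
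A monomial $y^{ip^j}$ of $b$, with $i>0$ prime to $p$, occurs in $b_{p^j}$ and in no $b_{p^{j'}}$ with $j'<j$.
So $n_\infty$ is the maximum of $n$ and of these integers $i$. Reducing the polar part of $a+\rV^m(\cx b)$, again without
cancellation, we see that $n_\infty$ is the Swan conductor of $\cM_C$ at $t=0$.
By (\cite{as} B.5), we have $d=n_\infty+1+\ord(db)$ if $\cz=\infty$, and $d=n_\infty-n$ if $\cz=0$. The lemma follows.

\begin{lem}\label{bound}
Let $y_0$ be a point, $\xi=-v(y_0)$ and $\rho_0=S(\xi)/(d+2)$.

{\rm (i)} For $\rho\geq\rho_0$ and $D=D(y_0,\rho)$, the sheaves $\cM$ and $\cL(\gamma_{y_0}(\varpi\theta))$ are isomorphic on $\mD_C$.

{\rm (ii)} We have $\rho(y_0)>\rho_0$. On $D(y_0,\rho(y_0))$, the vector $\gamma_{y_0}(\varpi\theta)$ is integral
and $\cM$ has good, non-trivial reduction.
\end{lem}

By \ref{count} and \eqref{lucas}, the coefficients of $\cx\sum_{i>M}b_i(y_0)\varpi^i\theta^i$ have valuation at least
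$-[K:K_0]S(\xi)+(M+1)\rho_0>0$. So this function is small on $D$, which proves (i).

By \ref{red}(iii), the vector $\gamma_{y_0}(\varpi\theta)$ is integral for $\rho\geq\rho(y_0)$, with non-zero reduction for $\rho=\rho(y_0)$.
It remains to exclude the case $\rho(y_0)\leq\rho_0$. In that case, $\cM$ has good reduction on $D_0=D(y_0,\rho_0)$.
Every $y_1\in D_0$ satisfies $\rho(y_1)\leq\rho_0$, since otherwise $\cM$ would have non-trivial reduction on a smaller disc.
Hence $v(\lambda_0(y_1))\geq-\rho_0$ on $D_0$. On the other hand, $\Lambda$ has at most $\fq d$ zeros on the circle $v(y)=-\xi$.
Factoring it, we find $v(\lambda_0(y_1))\leq-S(\xi)+d\rho_0=-2\rho_0$ for a general $y_1\in D_0$. This is a contradiction.

\begin{prop}\label{dec}
The stationary discs are the elements of $\cD$, and the map $\fF(f_*\cG)\to\bigoplus_{D\in\cD}\cV_D$ is an isomorphism.
\end{prop}

Let $y_0$ be critical. On its disc, the reduction $\overline\gamma$ of $\gamma_{y_0}(\varpi\theta)$ is non-zero and $\partial\overline\gamma(0)=0$.
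So $\sw(\overline\gamma)\geq2$, and the disc is stationary.

Conversely, let $D=D(y_0,\rho)$ be stationary, with $\cM_D$ as in \ref{morse} and $\od=(\od_0,\dots,\od_e)$. Then $\dim\cV_D=p^e$.
Let $y_1=y_0(1+\varpi u)$ with $u\in\co$. By \ref{bound} and disjointness, $\rho(y_1)=\rho$.
The coordinate of $\oD$ attached to $y_1$ is $\theta-\overline u$. By \ref{line} and \eqref{hess}, we deduce that
\begin{equation}\label{deca}
\gamma_{y_1}(\varpi\theta)\equiv Q_\od(\theta)+\rV^m\big((\He_\od(\overline u)+\lambda)\theta\big)\mod\fm.
\end{equation}
Thus the function $\varpi^\fq\Lambda(y_0(1+\varpi u))$ of $u$ is integral, and its reduction $(\He_\od(u)+\lambda)^\fq$ has degree $\fq p^e$.
So $\Lambda$ has exactly $\fq\dim\cV_D$ zeros in $D$. In particular, $D\in\cD$.
Summing over $D$ and using \ref{count}, we get $d=\sum_D\dim\cV_D$. We conclude by \ref{surj}.

\section{Proofs of theorems \ref{formula} and \ref{range}}\label{proofs}

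\subsection{}\label{ax}
Assertion \ref{formula}(i) follows from \ref{dec} and \eqref{deca}. Let $D=D(y_0,\rho)\in\cD$, with $y_0$ critical.
The existence of $y_D$ is a case of Ax's lemma \cite{ax}, which can be seen directly as follows.
Choose $w\in E_D(y_0)$ of trace $1$ over $E_D$. Then $w^{1/p^i}$ also has trace $1$, and $y_D=\Tr(w^{1/p^i}y_0)$ satisfies
\begin{equation}\label{axa}
v(y_D/y_0-1)\geq p^{-i}v(w)+\min_{\sigma\in G_D}v(\sigma(y_0)/y_0-1)\geq p^{-i}v(w)+\rho.
\end{equation}
It suffices to take $i$ large.

\subsection{}\label{center}
We prove \eqref{formulaa}. Put $\delta_j(y)=\lambda_{p^j}(y)$ for $j\in J_D$, $\delta_j(y)=0$ otherwise, and
\[
\beta_y(h)=\gamma_y(h)-Q_{\delta(y)}(h)-\rV^m(\lambda_0(y)h).
\]
By \eqref{deca}, for every $y_1\in D$, the components of $\beta_{y_1}(\varpi\theta)$ lie in $\fm[\theta]$,
and $\delta_j(y_1)\in\delta_j(y_0)(1+\fm)$. These are finitely many strict inequalities on the valuations of functions of $y_1$,
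each of which has a power in $C[y^{\pm1}]$. The minimum of the valuation of such a function on $D(y_0,\rho')$ is attained,
and is continuous in $\rho'$. So for $\rho'<\rho$ close to $\rho$, we have $\rho'\geq\rho_0$ and, for every $y_1$ in $D'=D(y_0,\rho')$,
\begin{equation}\label{centera}
\beta_{y_1}(y/y_1-1)\ \text{is small on}\ D',\qquad\delta_j(y_1)\in\delta_j(y_0)(1+\fm).
\end{equation}

Take $y_1=y_D$ and $h=y/y_D-1$. The sheaf $\cN=\cL(Q_{\delta(y_D)}(h)+\rV^m(\lambda_0(y_D)h))$ is defined over $E_D$, and its fiber at $h=0$ is trivial.
By \ref{bound}(i) and \eqref{centera}, $\cM\otimes\cN^{-1}$ is constant on $\mD'_C$. As $G_D$ fixes the point $y_D$, it acts on the
space of sections by the character $\cM(y_D)$. Restricting to $D$, we obtain a $G_D$-equivariant isomorphism
\[
\cV_D\simeq\cM(y_D)\otimes\rH^1(\oD,\cN_D).
\]
The proof of \ref{surj}, applied to the model $\mP_D$, shows that the equivariant map $\rH^1_c(\mA^1_C,\cN)\to\rH^1(\oD,\cN_D)$ is surjective.
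Both spaces have dimension $p^{e_D}$, so it is bijective. By \ref{dec}, this proves theorem \ref{formula}.

\begin{lem}\label{slope}
Assume that $\nu(b)\leq(p-1)n$, or that $f_*\cG$ has a single slope. Embed $K$ in $C$ by a critical point, and extend $\ord$ to $C$.
Then $\ord(\cx)=\ord(c)$. In the second case, $|\ord(c)|=d$.
\end{lem}

We first show that
\begin{equation}\label{slopea}
\ord(b_{p^j})+p^jn\geq\ord(b_1)+n\qquad(j\geq1).
\end{equation}
This is clear in the first case. In the second, note that the zeros of positive order of $b(y+yh)-b(y)$
are the elements $\sigma(y)/y-1$ of positive order, for the $K_0$-embeddings $\sigma$ of $K$. By the theory of Newton polygons,
the Herbrand function of $K/K_0$ is therefore
\[
\varphi(u)=[K:K_0]^{-1}\min_{i\geq1}(\ord(b_i/b)+iu)\qquad(u\geq0).
\]
Its last linear piece is $(\nu(b)+u)/[K:K_0]$, and its value at the last break, if there is one, is the largest slope of $f_*\Ql$
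(\cite{serre} IV \S3, \cite{deligne} appendice). Since $f_*\Ql$ embeds in ${\rm End}(f_*\cG)$, this value is at most the slope of $f_*\cG$.
The latter is $(\nu(b)+n)/[K:K_0]$, because $\sw(f_*\cG)=n+\nu(b)$ (\cite{serre} VI \S2). So the last break is $\leq n$, which gives \eqref{slopea}.

Put $X=-\ord(\cx b_1)$. By \eqref{slopea}, we have $-\ord((\cx b_{p^j})^{1/p^j})\leq n+(X-n)/p^j$.
If $X\neq n$ and $j\geq1$, this is less than $\max(X,n)$. Then $\alpha_0$ or $\cx b_1$ strictly dominates all other terms of $\lambda_0$,
which is impossible. So $X=n$. The last assertion follows from \ref{not2} and the equality $-\ord(c)=\sw(f_*\cG)+\ord(b)$.

\subsection{}\label{estim}
Assume $\nu(b)<(p-1)n$, and put $n'=(n+\nu(b))/p<n$. We embed $K$ in $C$ by a critical point.
By \ref{slope}, the terms with $j\geq1$ in \eqref{lambda} have order $\geq-n'$. Modulo $h^M$ and coefficients of order $\geq-n'$,
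it follows from \eqref{alpha} that $\sum_i\lambda_ih^i\equiv(\cx-c(y+yh))\frac{d}{dh}b(y+yh)$.
The constant term gives $\ord((\cx-c)b_1)\geq-n'$. Since $\ord(ib_i)\geq\ord(b_1)$, we may replace $\cx$ by $c$:
\[
\sum_i\lambda_ih^i\equiv-\Big(\sum_{i\geq1}c_ih^i\Big)\Big(\sum_{i\geq1}ib_ih^{i-1}\Big).
\]
Using \eqref{lucas}, and $\lambda_i=\alpha_i$ for $i\geq M$, we obtain:

(a) $\ord(\lambda_1+b_1c_1)\geq-n'$, where $\ord(b_1c_1)=-n+\nu(c)$;

(b) $\ord(\lambda_i)\geq\min(-n+\nu(c),-n')$ for $1\leq i<p$, and $\ord(\lambda_i)\geq-n$ for all $i$;

(c) $\ord(\lambda_p)=-n$ if $p$ divides $\ord(c)$ exactly once.

\subsection{}
We prove theorem \ref{range}. Its assumption implies $\nu(b)<(p-1)n$, and is equivalent to the two inequalities
\[
n-\nu(c)>n',\qquad\frac{n-\nu(c)}2>\frac n{p+1}.
\]
By (a) and (b), the maximum in \eqref{radius} is attained only at $i=1$. Moreover, $r=(n-\nu(c))/2$ and $\lambda_1\in-b_1c_1(1+\fm)$.
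So $\He_\od(u)=\od_0u$. By \eqref{deca}, a point $y_1\in D$ satisfies $v(\lambda_0(y_1))>-\rho$ if and only if $v(y_1/y_0-1)>\rho$.
This holds for the $G_D$-conjugates of $y_0$, which are critical. By the first inequality of \eqref{axa}, it holds for some $y_D\in E_D$.
For any such $y_D$, the vector $\rV^m(\lambda_0(y_D)h)$ is small on $D$. The argument of \ref{center} then applies with $D'=D$
and $\cN=\cL(Q_{\lambda_1(y_D)})$, and gives $\cV_D\simeq\cM(y_D)\otimes\cQ(\lambda_1(y_D))$.
Finally, $\lambda_1(y_D)$ and $-\frac{dc}{db}(y_D)$ agree modulo squares of $E_D^\times$.

\section{Review of primitive representations}\label{prim}

\subsection{}\label{witt}
The results of this section are essentially known \cite{koch,dl}. We prove them in the form that we need.
Let $G$ be a profinite group, $P$ be a closed normal pro-$p$ subgroup, and $\Delta=G/P$. A {\em symplectic module} is a finite
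$\mF_p[\Delta]$-module $N$ with an invariant non-degenerate alternating form with values in $\mu_p(\Ql)$.
It is {\em anisotropic} if it has no non-zero isotropic submodule. We write $N^-$ for $N$ with the inverse form.

If $L$ is a maximal isotropic submodule, then $N^\an=L^\perp/L$ is anisotropic, and does not depend on $L$ up to isomorphism.
Indeed, for another choice $L'$, maximality gives $L^\perp\cap L'=L\cap L'=L\cap L'^\perp$. Taking orthogonals, we see that
both quotients are isomorphic to $(L^\perp\cap L'^\perp)/(L\cap L')$. It follows that
\begin{equation}\label{witta}
(N\perp N')^\an\simeq(N\perp N'^{\,\an})^\an,\qquad(N\perp N^-)^\an=0.
\end{equation}

\subsection{}
Let $W$ be a representation of $G$ which is irreducible under $P$, and $Z\subset P$ be the subgroup acting by scalars.
If $W=\Ind_H^GU$, then $Z\subset H$, $HP=G$, and $U$ is irreducible under $H\cap P$. We identify $H/(H\cap P)$ with $\Delta$.
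We say that $W$ is {\em Heisenberg} if $N(W)=P/Z$ is elementary abelian. The commutator then makes $N(W)$ a symplectic module
of order $(\dim W)^2$, and $W$ is the only irreducible representation of $P$ with the given action of $Z$.

\begin{prop}\label{core}
{\rm (i)} $W$ is primitive if and only if it is Heisenberg and $N(W)$ is anisotropic.

{\rm (ii)} The modules $N(U)$ of the primitive representations $U$ inducing $W$ are isomorphic to each other.

{\rm (iii)} If $W$ is Heisenberg, they are isomorphic to $N(W)^\an$.
\end{prop}

We may replace $G$ by its image in ${\rm GL}(W)$, so that $P$ is finite.

(i) Consider the condition $(*)$: every abelian subgroup of $P$ that is normal in $G$ lies in $Z$.
By Clifford theory, it holds if $W$ is primitive. Assume $(*)$. If $P$ had class $\geq3$, the last non-central term of its
lower central series would be abelian. So $P/Z$ is abelian, and it has no non-zero stable isotropic subgroup.
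If its exponent were $p^i$ with $i\geq2$, then $p^{i-1}(P/Z)$ would be such a subgroup. Hence $W$ is Heisenberg and $N=N(W)$ is anisotropic.

Assume the latter, and let $W=\Ind_H^GU$. The submodule $B=(H\cap P)/Z$ is non-degenerate, so $\dim U=|B|^{1/2}$.
Then $|N|^{1/2}=[N:B]\,|B|^{1/2}$, whence $H=G$. Thus the three conditions are equivalent.

(ii) We argue by induction on $\dim W$, and may assume that $(*)$ fails. Let $A\supsetneq Z$ be minimal among the abelian subgroups of $P$
that are normal in $G$. Then $[P,A]\subset Z$, and $P$ permutes transitively the set $X$ of characters of $A$ that extend the action of $Z$.
Fix $\chi\in X$, with stabilizer $T\neq G$ and eigenspace $W_\chi$, so that $W=\Ind_T^GW_\chi$.
Let $U\subset W$ be a primitive representation of a subgroup $H$, inducing $W$.
It suffices to find a primitive representation inducing $W_\chi$ with the same module as $U$.
The group $A\cap H$ is normal in $G=HP$, so it is $A$ or $Z$.
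If $A\subset H$, it acts on $U$ by scalars, and a $P$-conjugate of $U$ induces $W_\chi$.

Suppose that $A\cap H=Z$, and let $Z_U\subset H\cap P$ be the subgroup acting on $U$ by scalars.
If $g\in A$ commutes with $Z_U$, then $gU$ is a representation of $H\cap P$ isomorphic to $U$.
By Frobenius reciprocity, $U$ occurs only once in the restriction of $W$ to $H\cap P$. So $gU=U$ and $g\in Z$.
It follows that $Z_U$ acts transitively on $X$. Hence $H_1=H\cap T$ has index $|A/Z|$ in $H$, and $H=H_1Z_U$.
The projection $U\to W_\chi$ is non-zero by transitivity. It identifies $U$, as a representation of $H_1$, with a subspace $U'$
stable under $H_1A$. Since $H_1A$ and $H$ have the same index in $G$, the representation $U'$ induces $W_\chi$.
As $Z_U$ acts on $U$, and $A$ on $U'$, by scalars, $U'$ is Heisenberg and $N(U')\simeq N(U)$. It is primitive by (i).

(iii) The inverse image in $P$ of a maximal isotropic submodule $L$ is abelian and normal in $G$.
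Any of its eigenspaces induces $W$, and is Heisenberg with module $L^\perp/L$.

\subsection{}\label{geom}
Let $G\supset I\supset P$ be the Galois, inertia and wild inertia groups of a local field. Let $\cV=\Ind_H^GU$ be geometrically irreducible,
with $U$ primitive. Then $HI=G$ and $U$ is irreducible under $H\cap I$. Under $H\cap P$, it is isotypic and multiplicity free (\ref{not1}),
hence irreducible. So $\Ind_H^{HP}U$ is geometrically irreducible and its rank is a power of $p$. By \ref{not1}, it is one of the irreducible
constituents of $\cV|P$, and $HP$ is its stabilizer. These constituents are conjugate.
By \ref{core}, the group $HP/P$ and its symplectic module $N(U)$ therefore depend only on $\cV$, up to conjugation.

\subsection{}\label{herm}
Let $\Delta=G_E/P_E$, for a local field $E$ with algebraically closed residue field. Finite $\mF_p[\Delta]$-modules are semi-simple.
The simple ones are indexed by the classes $u\in\mQ/\mZ[1/p]$ modulo multiplication by powers of $p$:
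for the normalized valuation of $E$, the graded piece of degree $u$ of $\overline E$ is isotypic of type $u$.
A simple module is self-dual if and only if $(q+1)u=0$ for some power $q\geq1$ of $p$. Let $q(u)$ be the least such power.
We call $u$ {\em hermitian} if $q(u)$ exists and is $>1$. The module is then a line over $\mF_{q(u)^2}$, and the powers $q$ with $(q+1)u=0$
are the odd powers of $q(u)$.

In a symplectic module, an isotypic component which is not self-dual is isotropic. If $q(u)=1$, every line in the component of type $u$
is an isotropic submodule. If $u$ is hermitian, the component is a skew-hermitian space over $\mF_{q(u)^2}$, which is anisotropic if and only if
its dimension is $\leq1$. Passing to $L^\perp/L$ preserves the parity of the multiplicities of self-dual modules.
Hence {\em $N^\an$ is the sum, without repetition, of the hermitian simple modules of odd multiplicity in $N$}.

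For an irreducible representation $\cV$ induced from a primitive representation $\cU$ of $G_E$, let $\Sigma(\cV)$ be the set of classes occurring in $N(\cU)$.
It depends only on $\cV$, and
\begin{equation}\label{herma}
\rk\cU=\prod_{u\in\Sigma(\cV)}q(u).
\end{equation}

\section{Symplectic module of the local Fourier transform}\label{sympl}

\subsection{}\label{lawnot}
Let $\cV$ be a wildly ramified, geometrically irreducible representation of $G_{K_0}$ with $\fF(\cV)\neq0$. (A tame one has rank one,
and so has its transform.) Write $\cV=\Ind_{G_E}^{G_{K_0}}\cU$ with $\cU$ primitive. By \ref{geom}, $E/K_0$ is totally ramified and $\cU$ is irreducible under $P_E$.
The centralizer of the finite image of $P_E$ acts by scalars, so the projective image of $\cU$ is finite.
Let $K/E$ be the corresponding Galois extension, $k'$ be its residue field, and $\cG$ be the character by which $G_K$ acts on $\cU$.
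It is wildly ramified: if $\rk\cU>1$, it is non-trivial on $[P_E,P_E]$, and if $\rk\cU=1$, we have $K=E$ and $\cG=\cU$.

We apply \S\ref{results} to $\cG$ and $K/k'K_0$, over $k'$. We choose a critical point and use it to embed $K$ in $C$.
Let $D=D(y_0,\rho)$ be its disc, and $r$ be the value of $\rho$ for the normalized valuation of $E$.
Both $G_E$ and $\vG$ now act on $C$. Their tame quotients $\Delta=G_E/P_E$ and $\vG/\vP$ act faithfully on $\Gamma=C^\times/(1+\fm)$.

\begin{teo}\label{law}
As groups of automorphisms of $\Gamma$, we have $\Delta\subset\vG/\vP$, and $N_D$ is a symplectic $\Delta$-module.
Let $\check\cU$ be a primitive representation of a subgroup $\check H\subset\vG$, inducing $\fF(\cV)$.
After conjugation, the image of $\check H$ in $\vG/\vP$ is $\Delta$, and
\begin{equation}\label{lawa}
N(\check\cU)\simeq(N(\cU)\perp N_D)^\an.
\end{equation}
\end{teo}

The proof occupies \ref{step1}--\ref{step3}. We denote by $d_{\rm t}$ the prime to $p$ part of $\rk\fF(\cV)$, and by $m_{\rm t}$ the tame
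ramification index of $K/E$. Thus $[K:E]=(\rk\cU)^2m_{\rm t}[k':k]$. We put $\bG=G_E\times\vG$ and $\bP=P_E\times\vP$.

\subsection{}\label{step1}
Realize $\cE=\Ind_{G_K}^{G_E}\cG$ as a space of functions on $G_E$. Since $\cG$ is invariant under conjugation, $G_E\times G_E$ acts on $\cE$
by left and right translations. The matrix coefficients of $\cU$ span a copy of $\cU^\vee\boxtimes\cU$. Inducing the right action to $K_0$ and applying $\fF$,
we get a representation $\cF$ of $\bG$, with
\[
\cU^\vee\boxtimes\fF(\cV)\subset\cF.
\]

As $\cU$ is Heisenberg and $P_K$ is its scalar subgroup, $\cE$ is a multiple of $\cU^\vee\boxtimes\cU$ under $P_E\times P_E$.
Under $P_E\times I_E$, it is therefore a successive extension of $m_{\rm t}[k':k]$ representations $\cU^\vee\boxtimes(\cU\otimes\eta)$, where the $\eta$ are tame characters.
The representation of $I_{K_0}$ induced from $\cU\otimes\eta$ has the same restriction to $P_{K_0}$ as $\cV$.
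So it is irreducible, with the same rank and slope. By \ref{not1} and \ref{not2}, {\em $\cF$ has length $m_{\rm t}[k':k]d_{\rm t}$ under $\bP$}.
Moreover, over $k'$, the representation $f_*\cG$ has a single slope and its transform has rank $d=m_{\rm t}\rk(\cU)\rk\fF(\cV)$.
By \ref{slope}, we have $v(y_0)=-1/d$.

\subsection{}\label{step2}
We now regard as points all continuous $k$-embeddings $\iota\colon K\to C$. Such an embedding is given by $\iota|k'$ and $\iota(y)$.
By \ref{dec} and (\cite{as} 3.6), $\cF$ is the sum of the $\cV_{D'}$ over the stationary discs $D'$ of this set.
The group $\bG$ acts on points by $(g,\sigma)\iota=\sigma\iota g^{-1}$. The left action of $G_E$ on $\cE$ comes from its action on $K$,
together with a lifting of this action to $\cG$. An element $g\in G_E$ preserves the henselization of $k'[t]$ at $t=0$, which consists of the
elements of $k'[[t]]$ algebraic over $k(x)$. It multiplies $y$ by a unit $w(t)$, and $v(w(t_1)/w(t_2)-1)>v(t_1/t_2-1)$ for distinct non-zero $t_1,t_2\in\fm$.
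So $g$ maps each disc isomorphically onto a disc of the same radius, by a translation in the coordinates $\theta$ modulo $\fm$.
The maps of \ref{discs} being canonical, $\bG$ permutes the summands $\cV_{D'}$. The linear part of the map induced by $(g,\sigma)$ on the lines $\oD{}'$
is the action of $\sigma$ on $\fm^\rho/\fm^{\rho+}$.

Say that two points lie in the same {\em sector} if they induce the same map $K^\times\to\Gamma$. Grouping the discs by sectors, we write $\cF=\bigoplus_\omega\cF_\omega$.
Each $\cF_\omega$ is stable under $\bP$. Since $v(y_0)=-1/d$, the sector of $y_0$ has $m_{\rm t}d_{\rm t}$ conjugates under $I_{\vK}$,
and at least $m_{\rm t}[k':k]d_{\rm t}$ under $\vG$. Comparing with the length of $\cF$, we obtain:

(a) each non-zero $\cF_\omega$ is irreducible under $\bP$;

(b) $\vG$ permutes transitively the sectors with $\cF_\omega\neq0$, and $I_{\vK}$ those with a given restriction to $k'$.

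Let $g\in G_E$. By (b), some $\sigma\in\vG$ agrees with $g$ on $\ok$ and on the class of $y_0$ in $\Gamma$.
The class of $\cx$ lies in $\ok^\times y_0^{\pm d}$, so it is fixed by $g$. Every automorphism of $\Gamma$ that preserves $v$,
acts on $\ok^\times$ through $G_k$ and fixes the class of $\cx$ comes from $\vG$. Hence $\Delta\subset\vG/\vP$.
Let $\vG_1\subset\vG$ be the inverse image of $\Delta$. It surjects onto $G_k$, and a uniformizer of $E$ has valuation $\rk(\cU)/\rk\fF(\cV)$.
So $\vG_1$ has index $d_{\rm t}$.

\subsection{}\label{step3}
Let $\omega$ be the sector of $y_0$. It is fixed by the group $\bG_1=G_E\times_\Delta\vG_1$, and $\bG_1/\bP=\Delta$.
The projection $\cU^\vee\boxtimes\fF(\cV)\to\cF_\omega$ is $\bG_1$-equivariant, and is non-zero by (b).
The $d_{\rm t}$ constituents of $\fF(\cV)|\vP$ are pairwise non-isomorphic. So by (a), there is exactly one of them, $W$, such that
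$\cU^\vee\boxtimes W$ maps isomorphically to $\cF_\omega$. It is stable under $\vG_1$, and $\fF(\cV)=\Ind_{\vG_1}^{\vG}W$.
Let $\bG_D$ and $\bP_D$ be the stabilizers of $D$ in $\bG_1$ and $\bP$. By (a) again,
\begin{equation}\label{step3a}
\cU^\vee\boxtimes W\simeq\cF_\omega=\Ind_{\bG_D}^{\bG_1}\cV_D,
\end{equation}
$\bG_D$ surjects onto $\Delta$, and $\cV_D$ is irreducible under $\bP_D$.

The group $\bG_D$ acts on the pair $(\oD,\cM_D)$. By \eqref{deca}, $N_D$ is the group of translations preserving the class of $\cM_D$,
so it is stable under $\Delta$. The subgroup $\bP_D$ acts on $\oD$ by translations. We get an equivariant homomorphism $\bP_D\to N_D$,
whose kernel acts on $\cV_D$ by scalars. Since $\cV_D$ is irreducible, the scalar subgroup has index at least $(\dim\cV_D)^2=|N_D|$.
Hence $\cV_D$ is Heisenberg, with module $N_D$. The two forms agree by their definitions, so $N_D$ is symplectic.

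By \ref{geom}, we may assume after conjugation that $\check\cU$ induces $W$. Then $\check H$ has image $\Delta$, and
$\cU^\vee\boxtimes W$ is induced from the Heisenberg representation $\cU^\vee\boxtimes\check\cU$ of $G_E\times_\Delta\check H$.
Applying \ref{core}(ii) and (iii) to \eqref{step3a}, we get
\[
(N(\cU)^-\perp N(\check\cU))^\an\simeq N_D^\an.
\]
Adding $N(\cU)$ to both sides and using \eqref{witta}, we obtain \eqref{lawa}.

\begin{cor}\label{lawbar}
Assume $k$ algebraically closed. Then $(p^{e_D}+1)r\in\mZ[1/p]$. If $2r\in\mZ[1/p]$, we have $\Sigma(\fF(\cV))=\Sigma(\cV)$.
Otherwise, $\Sigma(\fF(\cV))$ is the symmetric difference of $\Sigma(\cV)$ and $\{r\}$.
\end{cor}

An element of $\bG_D$ acts on $\oD$ by an affine map, with linear part $\zeta$, that preserves the class of $\cM_D$.
Comparing the leading coefficients of $\partial$ on reduced vectors, we get $\zeta^{p^{e_D}+1}=1$.
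Since $\bG_D$ surjects onto $\Delta$, this is the first assertion.
The module $N_D$ is isotypic of type $r$. If $r$ is hermitian, then $p^{e_D}$ is an odd power of $q(r)$, so the multiplicity is odd.
The fixed field of $\check H$ has the same tame group $\Delta\subset{\rm Aut}(\Gamma)$ as $E$. Their normalized valuations therefore differ by a power of $p$,
and give the same indexing of simple modules. The corollary follows from \eqref{lawa} and \ref{herm}.

\subsection{}
We prove theorem \ref{main} by taking $E=K$ and $\cU=\cG$, so that $N(\cU)=0$. By \ref{law}, every primitive representation inducing
$\fF(f_*\cG)$ has module $N_D^\an$. It has rank one if and only if $N_D$ has a stable Lagrangian, which proves (i).
Assertion (iii) follows from \ref{lawbar} and \eqref{herma}.

For (ii), the stabilizer of $\omega$ in $\vG$ contains $\vG_1$ and has index $d_{\rm t}$, so it equals $\vG_1$.
Hence $G_D\subset\vG_1$, and $G_D$ acts on $N_D$ through $\Delta$. By \eqref{centera} and \ref{quad},
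reduction modulo $\fm^{\rho+}$ is a $G_D$-equivariant isometry $N_\delta\to N_D$. So the Lagrangian lifts, and we can insert
\ref{lagr} in \eqref{formulaa}. Since $\fF(f_*\cG)$ is irreducible, the resulting sum has a single term, which is \eqref{maina}.

\subsection{}
Finally, we prove corollary \ref{sharp}. If \eqref{newineq} holds, the transform is monomial by \ref{range} and irreducibility.
Suppose that it fails. By the assumption on $\nu(b)$, we have $(p+1)\nu(c)\geq(p-1)n$.
With the notation of \ref{estim}, both $n-\nu(c)$ and $n'$ are then at most $2n/(p+1)$. By \ref{slope}, $p$ divides $\ord(c)$ exactly once.
So \ref{estim}(b) and (c) give $r=n/(p+1)$, and $2r\notin\mZ[1/p]$. By \ref{main}(iii), the transform is not monomial over $\ok$.
Being geometrically irreducible, it is not monomial over $k$ either.

\end{document}
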